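\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Quickest Search over Multiple Sources with Coherently Mixed Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of finding a marked source among many noisy sources is considered. When a fraction $\pi_0$ of the sources is marked, observing sums of a bounded number of them leaves the delay at order $1/\pi_0$. We allow the observer to mix amplitudes, so that one probe addresses a quantum superposition of sources. We show that the optimal delay is determined, up to constant factors, by an optimization over a single probe. Its main term is $1/g+\ell/g^2$, where $g$ is a coherent signal and $\ell$ measures the information leaked by the probe. The lower bound holds for all noise that leaves the address in place. A two stage algorithm attains it whenever the noise is observed or does not corrupt the answer. For identical finite-dimensional sources whose address is never leaked secretly, the delay is of order $\pi_0^{-\gamma}$, and the exponents that occur are exactly $1$, $2/3$ and the rational numbers in $[1/2,4/7]$. In particular, sampling two classical distributions with finite $\chi^2$ divergence, with no record kept of the sampled source, gives delay $\pi_0^{-2/3}$. Grover's square root law survives even if every unmarked source absorbs the probe. We also give a discrete time counterexample to the conjecture that noise which destroys the quantum gain in metrology also destroys it in search.
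\end{abstract}

\section{Introduction}\label{sec:intro}
In the quickest search problem of Lai, Poor, Xin and Georgiadis \cite{Lai}, each of many sequences follows a density $f_1$ with probability $\pi_0$ and a density $f_0$ otherwise. The observer must find one that follows $f_1$. With one sample per time slot, the delay is of order $1/\pi_0$ \cite{Malloy}. Geng, Xu and Lai \cite{Geng} proposed to observe sums of samples from several sequences. Their scanning and refinement strategy with pairs can halve the delay, and they asked for the best weights and the best number of sequences to mix. Behind these questions is a more basic one: by how much can mixing accelerate a noisy search? Sums of a bounded number of sequences cannot change the order $1/\pi_0$ (Remark \ref{rmk:pools}). For a Gaussian mean shift, even unrestricted linear combinations leave the cost linear in the number of sequences \cite{ACD}.

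The order can change if amplitudes are combined in place of samples. With noiseless sources, Grover's algorithm \cite{Grover} finds one marked source among $n$ with $O(\sqrt n)$ probes, which is optimal \cite{BBBV}. With noisy sources, the known results concern particular models. The speedup is lost for an oracle that sometimes fails \cite{RS}, for a dephased or depolarized address \cite{Rosmanis}, and for independent hidden random rewards \cite{BKS}. Some of these lower bounds extend to other functions \cite{ARS}. In the other direction, Shen and Choi \cite{SC} recently showed that a polynomial speedup survives weak independent noise on each qubit. Demkowicz-Dobrza\'nski and Markiewicz \cite{DM} raised the problem of characterizing the noise that destroys the speedup. They conjectured that it is the noise that destroys the quadratic gain in quantum metrology.

In this paper, we determine the order of the optimal delay for general classes of noisy sources.
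\begin{enumerate}
\item We define a \emph{search rate} by an optimization over one probe. Its reciprocal bounds the delay of every adaptive strategy from below, for all noise that leaves the address in place (Theorem \ref{thm:lower}). The bound is tight if the noise is observed, and also for arbitrary hidden noise that does not corrupt the answer (Theorem \ref{thm:main}).
\item For the identical finite-dimensional sources of Section \ref{sec:identical}, the delay is $\Theta(\pi_0^{-\gamma})$, and the set of exponents that occur is exactly
\[
\{1,\,2/3\}\cup\big(\mathbb Q\cap[1/2,\,4/7]\big).
\]
We give necessary and sufficient conditions for $\gamma=1$ and for $\gamma=1/2$ (Theorem \ref{thm:exponents}). We know of no earlier fixed noise model whose exponent was shown to lie strictly between $1/2$ and $1$.
\item For the Gaussian pair $\mathcal N(0,1)$, $\mathcal N(0,3)$ used in \cite{Geng}, coherent mixing lowers the exponent from $1$ to $3/4$. A choice between two weights lowers it to $1/2$. We also show that the conjecture of \cite{DM} fails for probes of fixed duration.
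\end{enumerate}

The two stage structure comes from \cite{Geng}. The rotation in the scanning stage comes from \cite{Grover}, and the comparison with a configuration having no marked source comes from \cite{BBBV}. That a state can be recovered when the environment learns little about it is the principle of approximate error correction \cite{BO}, and error correction is used for metrology in \cite{Zhou}. The closest earlier idea is the weak query of \cite{SC}, which gives up signal to hide the address and then distills an ideal oracle. Our algorithm distills no oracle. It protects only the coherence between a reference state and the true candidate, and tolerates errors elsewhere. Our lower bound is a stopping time argument applied to the environment.

Section \ref{sec:model} formulates the problem, and Section \ref{sec:optimal} states the optimal delay. Section \ref{sec:algorithm} presents the algorithm. Section \ref{sec:identical} classifies identical sources, Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendices.

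\section{Quickest Search with Coherently Mixed Observations}\label{sec:model}
\subsection{Problem Formulation}
There are finitely or countably many sources. Source $s$ has a type $\theta_s\in\{0,1\}$ and is \emph{marked} if $\theta_s=1$. Let $\sA$, $\sB$ and $\sE$ be finite-dimensional Hilbert spaces. They hold the input of a probe, its output, and what is lost to the environment. Observations take values in a standard $\sigma$-finite measure space $(\mathcal Z,\mu)$. Source $s$ of type $b$ is described by known measurable operators
\[
V_s^b(z):\sA\to\sB\otimes\sE,\qquad \int V_s^b(z)^\dagger V_s^b(z)\,d\mu(z)=I .
\]
The observer has a noiseless memory $\sR$ and prepares a unit vector $\sum_s\ket s\otimes\psi_s$ with $\psi_s\in\sA\otimes\sR$. A \emph{probe} turns it into the function
\[
z\mapsto\sum_s\ket s\otimes V_s^{\theta_s}(z)\psi_s .
\]
We denote this isometry by $\cV_\theta$. The observer sees $Z=z$, whose density is the squared norm of this vector, and keeps every register except $\sE$. Each probe uses a fresh copy of $\sE$. Between probes the observer may apply any quantum operation that depends on the past. After $\tau$ probes it declares a source $\hat s$.

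The model of \cite{Lai} has $\sA=\sB=\sE=\mathbb C$, $z=(j,y)$ and $V_s^b(j,y)=\mathbf 1_{\{j=s\}}\sqrt{f_b(y)}$, so the address is part of the observation. Grover's model has a single value of $z$, $\sE=\mathbb C$ and $V_s^b=X^b$, where $X$ flips a qubit.

We use two criteria.
\begin{itemize}
\item As in \cite{Lai,Geng}, infinitely many sources are marked independently with probability $\pi_0$. Then $ASD^*$ is the infimum of the average search delay $\Ex[\tau]$ subject to the false identification constraint $P(\theta_{\hat s}=0)\le\zeta$. We fix $\zeta\in(0,1)$ and let $\pi_0\to0$.
\item Exactly one of $n$ sources is marked. Then $T^*$ is the least number of probes that finds it with probability at least $2/3$, whatever its position.
\end{itemize}
We assume that the sources are \emph{$\delta$-testable}: for each $s$, some test that uses one probe addressed to $s$ alone has acceptance probabilities under the two types that differ by at least $\delta>0$.

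In subscripts, $\theta=0$ means that no source is marked, and $\theta=s$ means that only $s$ is marked. The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to constant factors.

\subsection{Signal and Leak of a Single Probe}
A \emph{design} $\omega=(\omega_s)$ is a family of positive semidefinite operators on $\sA$ with total trace one. The design of the input $\sum_s\ket s\otimes\psi_s$ is $\omega_s=\tr_\sR\psi_s\psi_s^\dagger$. A probe leaves behind the \emph{record}
\[
\sigma_\theta(\omega)(z)=\sum_s\tr_\sB\, V_s^{\theta_s}(z)\,\omega_s\,V_s^{\theta_s}(z)^\dagger ,
\]
which is the joint state of $Z$ and $\sE$. If $\sE=\mathbb C$, the record is simply the density of $Z$. Write $\Tr=\int\tr(\cdot)\,d\mu$, and define the fidelity and the Bures distance by
\[
F(\sigma,\sigma')=\int\|\sigma^{1/2}\sigma'^{1/2}\|_1\,d\mu,\qquad
d(\sigma,\sigma')^2=\Tr\sigma+\Tr\sigma'-2F(\sigma,\sigma').
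\]
Let $\Delta_s=I-\int V_s^{0\dagger}V_s^1\,d\mu$, so that $\|\Delta_s\|\le2$. For two designs $\rho$ and $\omega$, set
\begin{align*}
q_\theta(\rho)&=\sum_s\theta_s\tr\rho_s &&\text{(weight)},\\
g_\theta(\rho,\omega)&=\sum_s\theta_s\|\rho_s^{1/2}\Delta_s\omega_s^{1/2}\|_1 &&\text{(signal)},\\
\ell_\theta(\rho,\omega)&=1-F\big(\sigma_0(\rho),\sigma_\theta(\omega)\big) &&\text{(leak)}.
\end{align*}
One should think of $\rho$ as the design in use when no source is marked, and of $\omega$ as the design in use under $\theta$. The \emph{search rate} is
\begin{equation}\label{eq:rate}
r_\theta(\rho)=q_\theta(\rho)+\sup_\omega\frac{g_\theta(\rho,\omega)^2}{g_\theta(\rho,\omega)+\ell_\theta(\rho,\omega)},\qquad 0/0:=0 .
\end{equation}

We use the following standard facts \cite{Watrous,FC}, applied for each $z$. All matrices are finite, so the choices involved can be made measurable in $z$.
\begin{enumerate}
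\item[(F1)] The distance $d$ is the least distance between two vectors with the given records. It is a metric, and $d^2$ is jointly convex. For two given vectors $\Psi,\Phi$, there is a unitary $U(z)$ on the observer's registers such that $\langle\Psi|U\Phi\rangle$ equals the fidelity of their records.
\item[(F2)] Measuring $\sE$ does not decrease $F$, and measuring it in a suitable orthonormal basis preserves $F$. Hence, if an event has probabilities $p$ and $p'$ under two records with fidelity $1-\ell$, then $p'\le2p+4\ell$.
\item[(F3)] We have $d^2\le\|\sigma-\sigma'\|_1$, and $\|\sigma-\sigma'\|_1\le2d$ for normalized records. If $\sigma'$ is supported within the support of $\sigma$, then
\[
d^2\le\Tr\big[(\sigma'^{1/2}-\sigma^{1/2})^2\big]\le\Tr\big[(\sigma'-\sigma)^2\sigma^{-1}\big].
\]
\item[(F4)] If $a,b\in\sA\otimes\sR$ have marginals $\rho_s,\omega_s$, then $|\langle a|\Delta_sb\rangle|\le\|\rho_s^{1/2}\Delta_s\omega_s^{1/2}\|_1$. If $\sR\cong\sA$, equality holds for every $a$ with a suitable $b$. The right side equals $\tr(\rho_s^{1/2}\Delta_s\omega_s\Delta_s^\dagger\rho_s^{1/2})^{1/2}$, so it is increasing and concave in $\omega_s$.
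\end{enumerate}
By (F3), $\ell_\theta(\rho,\rho)\le q_\theta(\rho)$. Hence, for $t\in[0,1]$, the diluted design $\omega'=t\omega+(1-t)\rho$ satisfies
\begin{equation}\label{eq:dilute}
g_\theta(\rho,\omega')\ge\sqrt t\,g_\theta(\rho,\omega),\qquad
\ell_\theta(\rho,\omega')\le t\,\ell_\theta(\rho,\omega)+q_\theta(\rho).
\end{equation}

\section{The Optimal Search Delay}\label{sec:optimal}
\subsection{A Lower Bound for Every Strategy}
\begin{thm}\label{thm:lower}
For every strategy that makes at most $T$ probes, there is a design $\rho$ such that, for every configuration $\theta$,
\[
P_\theta(\theta_{\hat s}=1)\le15\,\big[(T+1)\,r_\theta(\rho)\big]^{1/4}.
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

\begin{cor}\label{cor:bayes}
There is a universal $c>0$ such that
\[
\frac{2\,ASD^*}{1-\zeta}+1\ge\frac{c\,(1-\zeta)^4}{\sup_\rho\Ex[r_\theta(\rho)]},
\]
where the expectation is over the prior on $\theta$.
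\end{cor}
\begin{proof}
Cut off a feasible strategy after $T=\lfloor2\Ex[\tau]/(1-\zeta)\rfloor$ probes. By Markov's inequality it still succeeds with probability at least $(1-\zeta)/2$. Average the bound of Theorem \ref{thm:lower} over $\theta$ and apply Jensen's inequality.
\end{proof}

For every design, $\Ex[q_\theta(\rho)]=\pi_0$. Since $r_\theta\le q_\theta+2\sqrt{q_\theta}$, the delay is always at least of order $\pi_0^{-1/2}$.

\begin{rmk}\label{rmk:pools}
The proof of Theorem \ref{thm:lower} uses only that $\cV_0$ and $\cV_\theta$ agree outside a set of addresses. An address may therefore name a pool of at most $K$ sequences with a choice of weights. Call a pool marked if it contains a marked sequence, so that $\Ex[q_\theta]\le K\pi_0$. Under classical mixing the address is part of the observation. Then (F2) gives $g^2\le4q_\theta(\rho)q_\theta(\omega)\le4q(2q+4\ell)$ with $q=q_\theta(\rho)$, and hence $r_\theta\le25q$. So the delay of any such strategy, including those of \cite{Geng}, is at least of order $1/(K\pi_0)$.
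\end{rmk}

\subsection{Tightness of the Bound}
Consider the following two conditions. Each allows the noise to depend arbitrarily on the address, the type and the input.
\begin{itemize}
\item[(O)] \emph{Observed noise:} $\sE=\mathbb C$.
\item[(C)] \emph{Clean answers:} $\sB=\sB^0\oplus\sB^1$, and $V_s^b(z)$ maps into $\sB^b\otimes\sE$.
\end{itemize}

\begin{thm}\label{thm:main}
For $n$ sources, let $r^*=\sup_\rho\min_s r_s(\rho)$. Under (O) or (C),
\[
\frac{c}{r^*}-1\;\le\;T^*\;\le\;\frac{C}{\delta^2r^*},
\]
where $c$ and $C$ are universal constants.
\end{thm}
The lower bound follows from Theorem \ref{thm:lower} and needs neither condition. The upper bound is proved in the next section.

\section{A Two Stage Algorithm}\label{sec:algorithm}
\subsection{The Scanning Stage}
Consider $n$ sources. Fix a design $\rho$, a set $\mathcal S$ of addresses and a number $g>0$. For each $s\in\mathcal S$, fix a design $\omega^s$ with $g_s(\rho,\omega^s)\ge g$. Let $\sR=\sR_0\oplus\bigoplus_{s\in\mathcal S}\sR_s$, where each summand is a copy of $\sA$.

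Choose $\psi=\sum_j\ket j\otimes\psi_j$ with design $\rho$ and $\psi_j\in\sA\otimes\sR_0$. Choose $\phi^s=\sum_j\ket j\otimes\phi_j^s$ with design $\omega^s$ such that
\[
\phi_j^s\in\sA\otimes\sR_s\ \ (j\ne s),\qquad
\phi_s^s\in\sA\otimes(\sR_0\oplus\sR_s),\qquad
\langle\psi_s|\Delta_s\phi_s^s\rangle=g .
\]
This is possible by (F4): put a suitable multiple of the maximizer in $\sR_0$, and the remaining weight in $\sR_s$. Let $Q_s$ project onto the subspace in which either the memory lies in $\sR_s$, or the address is $s$ and the memory lies in $\sR_0$. These projectors are mutually orthogonal and commute with a probe, and $Q_s\phi^s=\phi^s$. In particular, the $\phi^s$ are orthonormal.

Set $\Psi=\cV_0\psi$, $\Phi^s=\cV_s\phi^s$, $q_s=q_s(\rho)$ and $\ell_s=\ell_s(\rho,\omega^s)$. By (F1), there are unitaries $U_s(z)$ on the observer's registers with $\langle\Psi|U_s\Phi^s\rangle=1-\ell_s$. Let $\Pi(z)$ be the smallest projector on those registers that fixes $\Psi(z)$, and put
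\[
\lambda_s=\|\Pi\Phi^s\|^2 .
\]

The observer keeps a \emph{pointer} with basis $\ket0$ and $\ket s$, $s\in\mathcal S$. It starts from $\ket0$ and repeats the following round $\lceil1/g\rceil$ times.
\begin{enumerate}
\item Encode the pointer by $\mathcal C\ket0=\psi$ and $\mathcal C\ket s=(I-\psi\psi^\dagger)\phi^s$.
\item Make one probe and observe $z$.
\item Apply $\mathcal D(z)=\ket0\otimes\Pi(z)+\sum_{s\in\mathcal S}\ket s\otimes U_s(z)Q_s(I-\Pi(z))$. Keep the first factor as the new pointer, and set the rest aside.
\end{enumerate}
Both $\mathcal C$ and $\mathcal D(z)$ are contractions, so each can be realized as one outcome of a two-outcome measurement. On the other outcome the stage ends with an arbitrary candidate. After the last round, the pointer is measured to give the candidate.

Thus the branch $\ket s$ probes its suspect $s$, and uses the other addresses as decoys so that its record resembles that of the branch $\ket0$.

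\begin{thm}\label{thm:scan}
There is a universal $c_0\in(0,1)$ with the following property. If $s\in\mathcal S$ is the only marked source and $q_s+\ell_s+\lambda_s\le c_0g$, then the scanning stage returns $s$ with probability at least $1/2$.
\end{thm}
\begin{proof}
See Appendix \ref{app:scan}. The proof uses none of (O), (C) and testability.
\end{proof}

\begin{lem}\label{lem:lambda}
Under (O), $\lambda_s\le2q_s+4\ell_s$. Under (C), $\lambda_s=0$.
\end{lem}
\begin{proof}
The range of $\Pi$ has its memory in $\sR_0$, and $\Phi^s$ has memory in $\sR_0$ only at address $s$. Under (C), the output at this address lies in $\sB^1$, while the range of $\Pi$ has output in $\sB^0$. Hence $\lambda_s=0$.

Under (O), $\Pi(z)$ projects onto $\Psi(z)$. Let $p=\|\Psi(z)\|^2$, $p'=\|\Phi^s(z)\|^2$ and $a=\|V_s^0(z)\psi_s\|^2\le p$. Then $|\langle\Psi(z)|\Phi^s(z)\rangle|^2\le ap'$, so
\[
\lambda_s\le\int_{p>0}\frac{ap'}{p}\,d\mu\le\int\Big[2a+2(\sqrt{p'}-\sqrt p)^2\Big]d\mu=2q_s+4\ell_s.\qedhere
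\]
\end{proof}

\subsection{The Refinement Stage and the Search Delay}
\begin{lem}\label{lem:refine}
If a list of $m$ sources contains exactly one marked source, it can be found with error probability at most $3/20$ using $O(m/\delta^2)$ probes.
\end{lem}
\begin{proof}
Randomize the test for each source so that it accepts with probability $1/2\pm\delta/4$, according to the type. Run Wald's sequential probability ratio test \cite{Wald} on each source in turn, with likelihood ratio thresholds $1/20$ and $20m$. The marked source is rejected with probability at most $1/20$. Some unmarked source is accepted with probability at most $1/20$. By Wald's identity the expected number of probes is $O((m+\log 20m)/\delta^2)$. Stopping at $20$ times this number adds at most $1/20$ to the error.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Note that $1/n\le r^*\le3$. Put $r=r^*/2$, $c_1=c_0/18$ and $g=c_1r$. Choose $\rho$ with $r_s(\rho)>r$ for all $s$, and let $\mathcal S=\{s:q_s\le c_1g\}$.

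For $s\in\mathcal S$ we have $q_s\le r/2$. By \eqref{eq:rate}, some design has signal $g'\ge r/2$ and leak at most $2g'^2/r$. Dilute it with $t=g^2/g'^2$. By \eqref{eq:dilute}, the resulting design $\omega^s$ has signal at least $g$ and leak $\ell_s\le2g^2/r+q_s\le3c_1g$. Lemma \ref{lem:lambda} gives $q_s+\ell_s+\lambda_s\le18c_1g=c_0g$.

Run the scanning stage three times. List the three candidates together with the sources outside $\mathcal S$, of which there are at most $1/(c_1g)$. By Theorem \ref{thm:scan}, the list contains the marked source with probability at least $7/8$. Now apply Lemma \ref{lem:refine}. The total error is at most $1/8+3/20<1/3$, and the number of probes is $O(1/(\delta^2r^*))$.
\end{proof}

The next lemma transfers such bounds to the Bayesian criterion.

\begin{lem}\label{lem:blocks}
Let $\pi_0$ be small and $n=\lceil1/\pi_0\rceil$. Suppose that on any block of $n$ sources, $T$ probes find the marked source with probability at least $1/2$ whenever the block contains exactly one. Then $ASD^*\le16T+O(\delta^{-2}\log(2/\zeta))$.
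\end{lem}
\begin{proof}
Run the procedure on a fresh block. Test its candidate with $O(\delta^{-2}\log(2/\zeta))$ probes, so that both error probabilities are at most $\zeta/16$. Repeat until a candidate is accepted. A block contains exactly one marked source with probability at least $1/4$. Each attempt therefore accepts with probability at least $1/16$, and it accepts an unmarked source with probability at most $\zeta/16$.
\end{proof}

\section{The Possible Exponents for Identical Sources}\label{sec:identical}
We now let all sources of the same type behave alike. A probe either announces the address or treats all addresses in the same way. Precisely, let $\mathcal Z=\{*\}\cup\mathbb N$ and
\begin{equation}\label{eq:identical}
V_s^b(*)=K^b,\qquad V_s^b(s)=J^b,\qquad V_s^b(z)=0\ \text{ otherwise},
\end{equation}
where $K^b,J^b:\sA\to\sB\otimes\sE$ are arbitrary operators with $K^{b\dagger}K^b+J^{b\dagger}J^b=I$. Any further finite-valued observation can be written into both $\sB$ and $\sE$. Hidden noise on the answer is allowed, so neither (O) nor (C) is assumed.

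Let $\cK^b(\omega)=\tr_\sB K^b\omega K^{b\dagger}$ and $\cJ^b(\omega)=\tr_\sB J^b\omega J^{b\dagger}$, and write $\Delta$ for $\Delta_s$. Let $G$ project onto the support of $\cK^0(I)$, and let
\[
\mathcal R=\{\cK^0(Y):Y=Y^\dagger,\ \cJ^0(Y)=0\}.
\]
This subspace consists of the changes in the record that decoys can cancel. For a Hermitian operator $\omega$ on $\sA$, put
\[
S(\omega)=\tr\Delta\omega\Delta^\dagger,\qquad N(\omega)=\tr\omega-\tr G\cK^1(\omega),
\]
and let $L(\omega)$ be the component of $\cK^1(\omega)$ orthogonal to $\mathcal R$ in the Hilbert--Schmidt inner product. For $0\le x\le\|\Delta\|^2$, define
\[
\varphi(x)=\min\big\{N(\omega)+\|L(\omega)\|_2^2:\ \omega\succeq0,\ \tr\omega\le1,\ S(\omega)\ge x\big\}.
\]
Testability gives $\Delta\ne0$. The function $\varphi$ is nondecreasing and semialgebraic, and scaling shows that $\varphi(x)=O(x)$. A semialgebraic function either vanishes near $0$ or is asymptotic to $cx^a$ with $a$ rational \cite{BCR}. Set $a=\infty$ in the first case. Then $a\ge1$.

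\begin{thm}\label{thm:exponents}
For testable sources of the form \eqref{eq:identical},
\[
ASD^*\asymp\pi_0^{-\gamma},\qquad \gamma=\frac{a}{2a-1},
\]
where $\gamma=1/2$ if $a=\infty$. The constants depend on the sources and on $\zeta$. Moreover:
\begin{enumerate}
\item $\gamma=1$ if and only if $\Delta v=0$ for every $v$ with $N(vv^\dagger)=0$;
\item $\gamma=1/2$ if and only if some $\omega\succeq0$ has $S(\omega)>0$, $N(\omega)=0$ and $L(\omega)=0$;
\item the values of $\gamma$ that occur are exactly $1$, $2/3$ and the rational numbers in $[1/2,4/7]$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:exponents}.
\end{proof}

\begin{rmk}
For these sources, any delay $o(1/\pi_0)$ can be improved to $O(\pi_0^{-2/3})$, and any delay $o(\pi_0^{-2/3})$ can be improved to $O(\pi_0^{-4/7})$. Part 1 also explains the known negative results. For announced dephasing of the address \cite{Rosmanis}, $J^1$ is injective, so only $v=0$ has $N(vv^\dagger)=0$. For the failing oracle of \cite{RS}, $K^b=\sqrt{1-p}\,X^b\otimes\ket0+\sqrt p\,I\otimes\ket1$. Here $N(vv^\dagger)=0$ forces $Xv=v$, and hence $\Delta v=0$.
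\end{rmk}

\section{Examples}\label{sec:examples}
\begin{exmpl}[Sampling without a record of the address]\label{ex:sample}
Let $f_0\ne f_1$ be mutually absolutely continuous densities. Take $\sA=\sB=\sE=\mathbb C$ and $V_s^b(z)=\sqrt{f_b(z)}$. The observer sees an ordinary sample, but nothing records which source produced it. This is an assumption on the apparatus, and it does not hold for stored classical data. Let
\[
h(\eta)=1-\int\sqrt{f_0\,\big((1-\eta)f_0+\eta f_1\big)}\,d\mu\le\eta .
\]
Here $\Delta$ is a positive number. If $q_\theta(\rho)=q$ and $q_\theta(\omega)=\eta$, then $\ell=h(\eta)$ and $g\le\Delta\sqrt{q\eta}$, with equality for one marked source. The resulting bound on $r_\theta$ increases with $q$, and its ratio to $q$ decreases. Its mean is therefore at most twice its value at $q=\pi_0$. Corollary \ref{cor:bayes}, Theorem \ref{thm:main} and Lemma \ref{lem:blocks} give
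\[
ASD^*\asymp\inf_{0<\eta\le1}\Big\{\frac1{\sqrt{\pi_0\eta}}+\frac{h(\eta)}{\pi_0\eta}\Big\}.
\]
If $\int f_1^2/f_0\,d\mu<\infty$, then $h(\eta)\asymp\eta^2$ by (F3), and $ASD^*\asymp\pi_0^{-2/3}$.

For $f_0=\mathcal N(0,1)$ and $f_1=\mathcal N(0,v)$ with $v>2$, the ratio $\Lambda=f_1/f_0$ has tail $t^{-\alpha+o(1)}$ under $f_0$, where $\alpha=v/(v-1)$. Hence
\[
h(\eta)\asymp\int f_0\min\{\eta^2(\Lambda-1)^2,\ \eta|\Lambda-1|\}\,d\mu=\eta^{\alpha+o(1)},
\]
and $ASD^*=\pi_0^{-v/(v+1)+o(1)}$. The exponent is $3/4$ for $v=3$. So infinite alphabets can fill the gap between $2/3$ and $1$.
\end{exmpl}

\begin{exmpl}[Choosing the weight]\label{ex:weight}
For the same Gaussian pair, with any $v\ne1$, let a qubit $\sA=\sB$ select the weight $1$ or $v^{-1/2}$ by which the sample is multiplied. Thus $V_s^b(z)$ is diagonal, and its entries are the square roots of the two scaled densities. The uniform design $\rho$ on $n$ sources has record $\frac12\mathcal N(0,1)+\frac12\mathcal N(0,1/v)$. Let $\omega^s$ always use the weight $v^{-1/2}$, and address $s$ with probability $1/2$. Its record is the same, so $\ell=0$ and $g\asymp n^{-1/2}$. Hence $ASD^*\asymp\pi_0^{-1/2}$.
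\end{exmpl}

\begin{exmpl}[One open path among blocked paths]
Let $\sE=\mathbb C$, and let a qubit $\sA=\sB$ decide whether the probe is sent or held back. Let $P$ project onto ``sent''. A marked source is transparent: $K^1=I$ and $J^1=0$. An unmarked source absorbs every probe sent to it and reveals its address: $K^0=I-P$ and $J^0=P$. Then $N=0$, $L=0$ and $\Delta=P$, so $\gamma=1/2$. If the two types are exchanged, part 1 of Theorem \ref{thm:exponents} gives $\gamma=1$.
\end{exmpl}

In the last two examples $\sA=\mathbb C$, and address $s$ leaves a unit vector $e_s$ in $\sE$. We take $\rho$ uniform, with record $\sigma$. The design $\omega^s$ addresses $s$ with probability $\eta$ and otherwise follows $\rho$. By (F3), for $e$ in the support of $\sigma$ with $\|e\|\le1$,
\begin{equation}\label{eq:rankone}
d\big(\sigma,(1-\eta)\sigma+\eta ee^\dagger\big)^2\le\eta^2\big(1+\langle e|\sigma^{-1}e\rangle\big).
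\end{equation}

\begin{exmpl}[Independent noise on the address qubits]
Let $V_s^b=\ket b\otimes e_s$ with $e_s=\sum_y\sqrt{P(y)}(-1)^{y\cdot s}\ket y$, where $P$ is the law of $\log_2n$ independent Bernoulli($p$) bits. Thus each address qubit suffers a hidden phase flip with probability $p\in(0,1/2)$. Condition (C) holds, and $\sigma=\mathrm{diag}\,P$.

Fix $\beta\in(p,1/2)$, and truncate $e_s$ to patterns of relative weight at most $\beta$. The truncated vector $e$ has $\langle e|\sigma^{-1}e\rangle\le n^{H(\beta)}$ and $\|e-e_s\|^2\le n^{-D(\beta\|p)}$, where $H$ and $D$ are the binary entropy and divergence in bits. By (F1) and \eqref{eq:rankone}, $\ell=O(\eta^2n^{H(\beta)}+\eta n^{-D(\beta\|p)})$, while $g\ge\sqrt{\eta/n}$. With $\eta=n^{-(1+2H(\beta))/3}$, Theorem \ref{thm:main} gives
\[
T^*=O\big(n^{(2+H(\beta))/3}+n^{1-D(\beta\|p)}\big).
\]
So a polynomial speedup exists for every $p<1/2$. For comparison, the protocol of \cite{SC} needs a depolarizing rate below $5.1\times10^{-4}$. It also tolerates noise on the answer qubit, which this example does not cover.
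\end{exmpl}

\begin{exmpl}[Search versus metrology]
Arrange $n=m^2$ sources in a grid. Let $\sE$ have an orthonormal basis $u_1,\dots,u_m,w_1,\dots,w_m$. For $s=(i,j)$, let $e_s=(u_i+w_j)/\sqrt2$ and $V_s^b=(-1)^be_s$. This is the phase oracle followed by a fixed noise channel, in which the environment measures either the row or the column.

By symmetry, $\langle e_s|\sigma^{-1}e_s\rangle=\operatorname{rank}\sigma<2m$, and the diagonal entries of $\Pi$ are below $2m/n$. So we may take $g=2\sqrt{\eta/n}$, with $\ell_s\le m\eta^2$ and $\lambda_s\le2m(\eta+1/n)/n$. For $\eta=cn^{-2/3}$ with $c$ small, Theorem \ref{thm:scan} finds the marked source with probability at least $1/2$ in $O(n^{5/6})$ probes.

Now let $s=(i,j)$ be known, and consider estimating a phase $\vartheta$ applied at $s$ under the same noise. Let $P_s$ project onto address $s$, and let $\Gamma=u_iw_j^\dagger+w_ju_i^\dagger$. Then $\cV_0^\dagger\Gamma\cV_0=P_s$. Hence the dilation $\tilde\cV=e^{\mathrm i\vartheta\Gamma}\cV_0e^{-\mathrm i\vartheta P_s}$ satisfies $\tilde\cV^\dagger\partial_\vartheta\tilde\cV=0$ and $\|\partial_\vartheta\tilde\cV\|\le1$. For such a dilation, every adaptive scheme with $T$ probes has quantum Fisher information at most $4T\|\partial_\vartheta\tilde\cV\|^2\le4T$ \cite{DMac}. This noise therefore removes the quadratic gain in metrology, uniformly in $n$, and leaves a polynomial gain in search. The conjecture of \cite{DM} is thus false for probes of fixed duration.
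\end{exmpl}

\section{Conclusion}\label{sec:conclusion}
We have studied quickest search when a probe may address a superposition of noisy sources. The optimal delay is governed by the signal and the leak of one probe, and a scanning stage followed by sequential testing attains it. For the identical sources of Section \ref{sec:identical}, this determines all possible exponents.

Our lower bound holds throughout the model. We have proved it tight under (O), under (C), and for sources of the form \eqref{eq:identical}. Whether it is tight for all hidden noise that both corrupts the answer and depends on the address remains open, as do the leading constants.

\appendices
\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
By deferring measurements, we may assume that the observer applies isometries that depend on past observations, and measures an output register at the end. Pad the strategy to exactly $T$ probes, and append one probe addressed to $\hat s$. From now on, $T$ denotes the new number of probes.

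Let $\rho$ be the average of the expected designs of these probes under $\theta=0$. Fix $\theta$ and write $\sigma=\sigma_0(\rho)$, $q=q_\theta(\rho)$, $g(\omega)=g_\theta(\rho,\omega)$ and $\ell(\omega)=\ell_\theta(\rho,\omega)$. The claim is trivial if $Tr_\theta(\rho)>1/16$. Otherwise take any $x\in(0,1/16]$ with $Tr_\theta(\rho)\le x$, and put
\[
\kappa=x^{1/4}\le\tfrac12,\qquad r=x/T,\qquad \epsilon=r/\kappa^2=\sqrt x/T\ge q .
\]
We show that $P_\theta(\theta_{\hat s}=1)\le15\kappa$.

\emph{Step 1: one statistic detects every design with a large signal.} By \eqref{eq:rate}, $g^2\le r(g+\ell)$. Hence $g\le r+\sqrt{r\ell}\le r+r/(2\kappa)+\kappa\ell/2$, and
\begin{equation}\label{eq:gl}
g(\omega)/\kappa\le\ell(\omega)/2+\epsilon\quad\text{for all }\omega .
\end{equation}
For a measurable Hermitian $k(z)$ on $\sE$ with $\|k(z)\|\le1/2$, let
\[
D_k(\omega)=\Tr k(\sigma_\theta(\omega)-\sigma)-\Tr k^2\sigma .
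\]
Given $\omega$, let $u^2$ and $v^2$ be the diagonal entries of $\sigma$ and $\sigma_\theta(\omega)$ in the basis of (F2). Take $k$ diagonal with entries $(v-u)/(2(v+u))$. Then $k(v^2-u^2)-k^2u^2\ge(v-u)^2/4$ for each entry, and so $D_k(\omega)\ge\ell(\omega)/2$. By \eqref{eq:gl},
\[
\inf_\omega\sup_k\,[D_k(\omega)-g(\omega)/\kappa]\ge-\epsilon .
\]
The bracket is convex in $\omega$. It is concave and weak-$*$ upper semicontinuous in $k$, which ranges over a weak-$*$ compact convex set. By Fan's minimax theorem \cite{Fan}, a single $k$ works for all $\omega$. With $\bar k=k-(\Tr k\sigma)I$, this says
\begin{equation}\label{eq:witness}
g(\omega)/\kappa+\Tr k^2\sigma\le\Tr\bar k\sigma_\theta(\omega)+\epsilon\quad\text{for all }\omega .
\end{equation}
We have $\|\bar k\|\le1$, $\Tr\bar k\sigma=0$ and $|\Tr\bar k(\sigma_\theta(\omega)-\sigma_0(\omega))|\le q_\theta(\omega)$. Together with \eqref{eq:witness}, these give
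\begin{equation}\label{eq:moments}
\Tr\bar k\sigma_\theta(\rho)\le\epsilon,\qquad
\Tr\bar k^2\sigma\le\Tr k^2\sigma\le2\epsilon,\qquad
\Tr\bar k\sigma_0(\omega)\ge-\epsilon-q_\theta(\omega).
\end{equation}

\emph{Step 2: a sequential test on the records.} After probe $t$, measure $\bar k(Z_t)$ on its copy of $\sE$, and call the result $X_t\in[-1,1]$. This does not affect the observer's statistics. Let
\[
W_t=X_1+\dots+X_t,\qquad \nu=\inf\{t:W_t>1\}.
\]
Let $\omega^{(t)}$ be the design of probe $t$ conditional on $(Z_i,X_i)_{i<t}$.

Under $\theta=0$, the conditional mean of $X_t$ is $m_t=\Tr\bar k\sigma_0(\omega^{(t)})$, and $\sum_t\Ex_0[\omega^{(t)}]=T\rho$. Hence $\sum_t\Ex_0[m_t]=0$. By \eqref{eq:moments},
\[
\sum_t\Ex_0[m_t^+]=\sum_t\Ex_0[m_t^-]\le2T\epsilon,\qquad \sum_t\Ex_0[X_t^2]\le2T\epsilon .
\]
If $\nu\le T$, then either $\sum_tm_t^+>1/2$, or the martingale $\sum_{i\le t}(X_i-m_i)$ exceeds $1/2$. The inequalities of Markov and Kolmogorov give
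\begin{equation}\label{eq:alarm}
P_0(\nu\le T)\le4T\epsilon+8T\epsilon=12\kappa^2 .
\end{equation}

Under $\theta$, let $\Omega=T^{-1}\sum_t\Ex_\theta[\omega^{(t)}\mathbf 1_{\{\nu\ge t\}}]$. Then
\[
T\Tr\bar k\sigma_\theta(\Omega)=\Ex_\theta[W_{\nu\wedge T}]\le2 .
\]
Complete $\Omega$ to a design $\omega$ by adding a multiple of $\rho$. By \eqref{eq:witness} and \eqref{eq:moments},
\begin{equation}\label{eq:smallsignal}
Tg(\omega)\le\kappa(2+2T\epsilon)\le3\kappa .
\end{equation}

\emph{Step 3: the two runs stay close.} Let $\Xi_\theta^t$ be the joint vector of the observer, the observations and all copies of $\sE$, taken after probe $t$ and the isometry that follows it. Let $\Pi_t$ be the projector on the records that represents $\{\nu>t\}$. It commutes with the observer's operations. Put $O_t=\langle\Xi_0^t|\Pi_t\Xi_\theta^t\rangle$, so that $O_0=1$. Then
\[
O_{t-1}-O_t=\langle\Xi_0^{t-1}|(I-\cV_0^\dagger\cV_\theta)\Pi_{t-1}\Xi_\theta^{t-1}\rangle
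+\langle\Xi_0^t|(\Pi_{t-1}-\Pi_t)\Xi_\theta^t\rangle .
\]
At address $s$, the operator $I-\cV_0^\dagger\cV_\theta$ acts as $\theta_s\Delta_s$. The direct sums over $t$ of $\Xi_0^{t-1}$ and of $\Pi_{t-1}\Xi_\theta^{t-1}$ have marginals $T\rho_s$ and $T\Omega_s\preceq T\omega_s$ there. By (F4), the sum of the first terms has modulus at most $Tg(\omega)$. The second term has modulus at most $\sqrt{P_0(\nu=t)P_\theta(\nu=t)}$. By the Cauchy--Schwarz inequality, \eqref{eq:alarm} and \eqref{eq:smallsignal},
\[
|1-O_T|\le3\kappa+\sqrt{12}\,\kappa\le7\kappa .
\]

Let $p$ and $p_0$ be the probabilities of $\{\theta_{\hat s}=1\}$ in the runs under $\theta$ and under $0$. Because of the appended probe, $p_0\le Tq\le x$. The projector for this event commutes with $\Pi_T$, so
\[
|O_T|\le\sqrt{p_0p}+\sqrt{(1-p_0)(1-p)}\le\kappa^2+1-p/2 .
\]
Therefore $p\le2\kappa^2+14\kappa\le15\kappa$.\hfill$\square$

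\section{Proof of Theorem \ref{thm:scan}}\label{app:scan}
Drop the index $s$ from $\phi^s,\Phi^s,U_s,q_s,\ell_s,\lambda_s$. Put $\epsilon=q+\ell+\lambda$ and $T=\lceil1/g\rceil$. All implied constants are universal. Since $g\le2\sqrt q$ and $q\le c_0g$, we have $g\le4c_0$. Hence $T\epsilon\le2c_0$ for small $c_0$.

In each round, project the registers that are set aside, together with $Z$ and $\sE$, onto $\Psi$. The pointer then evolves by the contraction $M=(I\otimes\Psi^\dagger)\mathcal D\cV_s\mathcal C$. Projections can only lower the probability of success, so this probability is at least $|\langle s|M^T|0\rangle|^2$.

Factor $M=M_2M_1$, where
\begin{align*}
M_1u&=\big(\langle\Psi|\cV_s\mathcal Cu\rangle,\ (I-\Pi)\cV_s\mathcal Cu\big),\\
M_2(\alpha,\xi)&=\alpha\ket0+\sum_{j\in\mathcal S}\langle\Psi|U_jQ_j\xi\rangle\ket j .
\end{align*}
Both are contractions, because $\Pi\Psi=\Psi$ and the $Q_j$ are orthogonal.

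Let $x=\langle\psi|\phi\rangle$ and $\chi=\cV_s\psi-\Psi$. Then $|x|\le\sqrt q$, $\|\chi\|\le2\sqrt q$ and $Q_s\chi=\chi$. For $u=\alpha\ket0+\beta\ket s$,
\[
\cV_s\mathcal Cu=\alpha'\Psi+\xi,\qquad\text{where }\alpha'=\alpha-x\beta,\quad\xi=\alpha'\chi+\beta\Phi .
\]
Define $\tilde Mu=M_2(\langle\Psi|\cV_s\mathcal Cu\rangle,\xi)$. Since $Q_s\xi=\xi$, the linear map $\tilde M$ sends the plane spanned by $\ket0$ and $\ket s$ into itself.

The argument of $M_2$ in this definition is $M_1u+(0,\Pi\xi)$, and $(0,\Pi\xi)$ is orthogonal to the range of $M_1$. Hence, for every pointer vector $w$,
\begin{equation}\label{eq:pyth}
\|Mw-\tilde Mu\|^2\le\|M_1(w-u)\|^2+\|\Pi\xi\|^2\le\|w-u\|^2+O(q+\lambda)\|u\|^2 .
\end{equation}
So the errors made in replacing $M$ by $\tilde M$ add in squares.

It remains to compute $\tilde M$. From the definitions,
\[
\langle\Psi|\Phi\rangle=x-g,\qquad|\langle\Psi|\chi\rangle|\le2q,\qquad
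\langle\Phi|\chi\rangle=\bar x-\overline{(x-g)}=g,\qquad\|U^\dagger\Psi-\Phi\|^2=2\ell .
\]
The two coordinates of $\tilde Mu$ are therefore
\begin{align*}
\alpha'(1+\langle\Psi|\chi\rangle)+\beta(x-g)&=\alpha-g\beta+O(\epsilon)\|u\|,\\
\alpha'\langle U^\dagger\Psi|\chi\rangle+\beta(1-\ell)&=\beta+g\alpha+O(\epsilon)\|u\| .
\end{align*}
Since $g^2\le4q$, the map $\tilde M$ is within $O(\epsilon)$ of the rotation by the angle $g$. For $t\le T$, the map $\tilde M^t$ is then within $O(c_0)$ of the rotation by $tg$. Iterating \eqref{eq:pyth} gives $\|M^T\ket0-\tilde M^T\ket0\|^2=O(c_0)$. Hence
\[
|\langle s|M^T|0\rangle|\ge\sin1-O(\sqrt{c_0})\ge1/\sqrt2
\]
for small $c_0$.\hfill$\square$

\section{Proof of Theorem \ref{thm:exponents}}\label{app:exponents}
Constants may now depend on the sources. For finite $a$ we use the identity $1+\gamma/a=2\gamma$.

\emph{Step 1: lower bound.} Fix $\theta$ and two designs $\rho,\omega$, with weight $q$, signal $g$ and leak $\ell$. Let
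\[
\omega^1=\sum_s\theta_s\omega_s,\qquad Y=\sum_s\rho_s-\sum_s(1-\theta_s)\omega_s .
\]
Consider the event that $z$ is the address of a marked source, or that $z=*$ and $\sE$ lies outside $G$. It has probability $N(\omega^1)$ under $\sigma_\theta(\omega)$ and at most $q$ under $\sigma_0(\rho)$. By (F2), $N(\omega^1)\le2q+4\ell$. Summing the records over announced addresses and using (F3), we get
\[
\|\cK^1(\omega^1)-\cK^0(Y)\|_1+\|\cJ^1(\omega^1)-\cJ^0(Y)\|_1\le\sqrt{8\ell}.
\]
Since $\tr\cJ^1(\omega^1)\le N(\omega^1)$, the matrix $Y$ is within $C(N(\omega^1)+\sqrt\ell)$ of the kernel of $\cJ^0$. Hence $\|L(\omega^1)\|_2\le C(N(\omega^1)+\sqrt\ell)$, and so $\varphi(S(\omega^1))\le C(q+\ell)$. Also $g^2\le qS(\omega^1)$ by the Cauchy--Schwarz inequality.

For finite $a$ it follows that $g^2\le Cq(q+\ell)^{1/a}$. If $\ell\le q^\gamma$, this gives $g\le Cq^\gamma$. If $\ell>q^\gamma$, it gives $g^2/\ell\le Cq\,\ell^{1/a-1}\le Cq^\gamma$. So $r_\theta(\rho)\le Cq^\gamma$. For $a=\infty$ the same bound follows from $g\le2\sqrt q$. By Jensen's inequality $\Ex[r_\theta]\le C\pi_0^\gamma$, and Corollary \ref{cor:bayes} applies.

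\emph{Step 2: upper bound.} We use Lemma \ref{lem:blocks}. If $a=1$, apply Lemma \ref{lem:refine} to the whole block. Otherwise let $\bar\rho=I/\dim\sA$ and $\rho_j=\bar\rho/n$, and let $\sigma=\sigma_0(\rho)$.

Let $\omega$ attain $\varphi(x)$. Choose a Hermitian $Y$ with $\|Y\|\le C$, $\cJ^0(Y)=0$ and $\cK^1(\omega)-\cK^0(Y)=L(\omega)$. Take $c>0$ so small that $\bar\rho-cY\succeq0$. Place $(\bar\rho-cY)/n$ at every address, and add $c\,\omega$ at address $s$. Up to $O(1/n)$ in trace norm, the record of this unnormalized design under $\theta=s$ is the positive operator
\[
\sigma(*)+cL(\omega)\ \text{ at }z=*,\qquad
\sigma(s)+c\cJ^1(\omega)\ \text{ at }z=s,\qquad
\sigma(z)\ \text{ elsewhere}.
\]
Delete $c\cJ^1(\omega)$, and compress the first component to $G$. This removes mass $cN(\omega)$ by projecting a purification, so by (F1) it moves the record by squared distance at most $cN(\omega)$. What remains differs from $\sigma$ by $cGL(\omega)G$, and $\sigma(*)$ is a fixed invertible operator on the range of $G$. By (F3) and the triangle inequality, the total squared distance to $\sigma$ is at most $C(\varphi(x)+1/n)$.

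Normalizing at most doubles this distance, and the normalizing constant is bounded. We obtain a design $\omega^s$ with
\[
\ell_s\le C(\varphi(x)+1/n),\qquad g_s(\rho,\omega^s)\ge g:=c'\sqrt{x/n},
\]
where the second bound uses $\|\Delta\omega^{1/2}\|_1\ge\sqrt{S(\omega)}$.

To bound $\lambda_s$, take the same $\psi_j$ at every address. Every vector in the range of $\Pi(*)$ then has its address in uniform superposition and its memory in $\sR_0$. So $z=*$ contributes at most $1/n$. An announced address $j\ne s$ contributes nothing. The outcome $z=s$ contributes at most its probability, which is at most $2/n+4\ell_s$ by (F2). Thus
\[
q_s+\ell_s+\lambda_s\le C(\varphi(x)+1/n).
\]
If $1<a<\infty$, take $x=c''n^{-1/(2a-1)}$ with $c''$ small. If $a=\infty$, take a fixed $x>0$ with $\varphi(x)=0$. In both cases $g\asymp n^{-\gamma}$, and Theorem \ref{thm:scan} applies for large $n$. This proves $ASD^*\asymp\pi_0^{-\gamma}$. Part 2 follows from the definition of $\varphi$.

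\emph{Step 3: excluded exponents.} The functional $N$ is given by a positive semidefinite matrix, whose kernel we call $\sA_1$. Let $\sA_0=\sA_1\cap\ker\Delta$. Let $P_0,P_1,P_2$ project onto $\sA_0$, $\sA_1\ominus\sA_0$ and $\sA_1^\perp$.

If $P_1=0$, then $S\le CN$ on positive matrices, so $a=1$. If $P_1\ne0$, multiples of $P_1$ show that $\varphi(x)=O(x^2)$, so $a\ge2$. This proves part 1 and excludes $1<a<2$.

Suppose that $a>2$. We show that $a\ge4$. As $x\to0$, there are feasible $\omega$ with $S(\omega)=x$, $N(\omega)=o(x^2)$ and $L(\omega)=o(x)$. Then $\tr P_2\omega=o(x^2)$, so $\|P_2\omega\|=o(x)$. Since $\Delta$ is injective on the range of $P_1$, we also have $\tr P_1\omega\asymp x$.

If $\Delta v=0$, the two isometries agree on $v$. Hence $K^1=K^0$ and $J^0=J^1=0$ on $\sA_0$, and $L$ vanishes on matrices supported there. It follows that $L(P_1\omega P_1/x)$ is within $o(1)$ of the subspace $\{L(Y+Y^\dagger):Y=P_1YP_0\}$. Passing to a limit, we find a nonzero $\Omega=P_1\Omega P_1\succeq0$ and some $Y=P_1YP_0$ with $L(\Omega+Y+Y^\dagger)=0$. Now
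\[
\omega'=x\Omega+(P_0+xY)(P_0+xY)^\dagger=P_0+x(\Omega+Y+Y^\dagger)+x^2YY^\dagger
\]
is positive and has bounded trace. It satisfies $N(\omega')=0$, $L(\omega')=O(x^2)$ and $S(\omega')\ge xS(\Omega)>0$. After scaling by a constant, this gives $\varphi(x)=O(x^4)$. Thus $a\in\{1,2\}\cup[4,\infty]$, that is, $\gamma\in\{1,2/3\}\cup[1/2,4/7]$.

\emph{Step 4: every remaining exponent occurs.} Classical sampling gives $\gamma=1$. Example \ref{ex:sample} with a binary alphabet gives $2/3$, and Grover's model gives $1/2$. Every rational $a\ge4$ equals $2(m+p)/p$ for some integers $1\le p\le m$. We realize it by a chain of constraints of the kind used by Sturm \cite{Sturm} for error bounds of linear matrix inequalities.

Let $\sA$ have an orthonormal basis $v_\star,v_0,\dots,v_m$. Define Hermitian matrices $H_0,\dots,H_m$ of norm one by
\begin{gather*}
\tr H_0\omega=\omega_{00}-\operatorname{Re}\omega_{\star p},\qquad\tr H_m\omega=\omega_{mm},\\
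\tr H_i\omega=\omega_{ii}-\operatorname{Re}\omega_{i-1,i+1}\quad(0<i<m).
\end{gather*}
For $y=(i,\pm)$, the vector $(I\pm H_i)^{1/2}v_\star$ has norm one. Let $\sA'$ be a further space of dimension $m+1$, and let $U_y:\sA\to\mathbb Cv_\star\oplus\sA'$ be a unitary that maps this vector to $v_\star$. Take $\sE=\mathbb C^{2m+2}$, $\sB=(\sA\oplus\sA')\otimes\mathbb C^{2m+2}$, $J^0=J^1=0$, and
\[
K^0=\frac{\sum_yI\otimes\ket y\otimes\ket y}{\sqrt{2m+2}},\qquad
K^1=\frac{\sum_yU_y(I\pm H_i)^{1/2}\otimes\ket y\otimes\ket y}{\sqrt{2m+2}} .
\]
The input $v_0$ gives orthogonal outputs, so the sources are testable. Moreover $\ker\Delta=\mathbb Cv_\star$, $G=I$ and $\mathcal R=\mathbb RI$. Hence, for $\omega\succeq0$,
\[
N(\omega)=0,\qquad S(\omega)\asymp\sum_{i=0}^m\omega_{ii},\qquad\|L(\omega)\|_2\asymp\max_i|\tr H_i\omega| .
\]
For $v=v_\star+\sum_it^{p+i}v_i$ and $t\to0$, we have $S(vv^\dagger)\asymp t^{2p}$. All $\tr H_ivv^\dagger$ vanish except the last, which equals $t^{2(m+p)}$. So $\varphi(x)=O(x^a)$.

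Conversely, let $\omega\succeq0$, $\tr\omega\le1$ and $|\tr H_i\omega|\le\eta$ for all $i$, where $0<\eta\le1$. Put $z_i=\omega_{ii}+\eta$. Positivity of $\omega$ gives
\[
z_m\le2\eta,\qquad z_i\le3\sqrt{z_{i-1}z_{i+1}}\quad(0<i<m),\qquad z_0\le3\sqrt{z_p}.
\]
Thus $\log z_i+i^2\log3$ is convex in $i$, and $z_i\le Cz_0^{1-i/m}\eta^{i/m}$. Taking $i=p$ in the last inequality yields $z_0\le C\eta^{p/(m+p)}$, and then the same bound holds for every $z_i$. So $S(\omega)\le C\eta^{2/a}$, and $\varphi(x)\asymp x^a$. This proves part 3.\hfill$\square$

\end{document}
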